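\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{The Extreme Flexibility of Ulam Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite initial set whose Ulam sequence has only $O((\log x)^2)$ terms up to $x$. This appears to be the first Ulam sequence proved to have density zero. It shows that Kravitz's bound $e^{O(\sqrt n)}$ on the $n$-th term is best possible for general initial sets, even for sequences that agree with Ulam's for as long as one likes. We then realize a broad class of growth rates between $(\log x)^2$ and $x$. As applications, we determine which real numbers are growth exponents of Ulam sequences, give an Ulam sequence with no natural density, and prove that positive density is undecidable.
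\end{abstract}

\maketitle

\section{Introduction and Main Results:}

\subsection{Introduction}
Begin with $1$ and $2$, and keep appending the least larger integer that is a sum of two different earlier entries in just one way. The result,
\begin{align*}
1, 2, 3, 4, 6, 8, 11, 13, 16, 18, 26, 28, 36, 38, 47, 48, 53, \ldots,
\end{align*}
was put forward in 1964 by Ulam \cite{Ulam}, who wanted to know its density. Computation suggests a value near $0.074$, but nobody can show that it is positive. The question makes sense for any start. Following Wunderlich \cite{Wunderlich}, for a finite set $S$ of at least two positive integers we let $U(S)$ be the set that agrees with $S$ up to $\max S$, and contains a larger integer exactly when that integer is a sum of two distinct elements of $U(S)$ in exactly one way. We call $U(S)$ an \emph{Ulam sequence}, and write
\begin{align*}
\pi_S(x) = |U(S)\cap[1,x]|.
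\end{align*}

Some Ulam sequences are known to be eventually periodic, by work of Schmerl and Spiegel \cite{SS}, Cassaigne and Finch \cite{CF}, and Hinman, Kuca, Schlesinger and Sheydvasser \cite{HKSS}. The last paper also shows that families of Ulam sequences are rigid, and bounds the density of $U(\{1,n\})$ from above. Funayama has found an aperiodic example with bounded gaps (see \cite[\S 1.3]{Shostka}). In these examples $\pi_S$ grows linearly, and the apparent linear growth of Ulam's own sequence is thought to be tied to the hidden frequency found by Steinerberger \cite{Steinerberger}. On the other hand, Shostka \cite{Shostka} has recently observed large random sets $S$ for which $\pi_S(x)$ seems to have order $\sqrt{x\log x}$. He does not prove that any Ulam sequence has density zero, and knows of no earlier example.

Lower bounds for $\pi_S$ are far from linear. Until this year the $n$-th Ulam number was only known to grow at most exponentially \cite{CS}. Kravitz \cite{Kravitz} has now shown that it is $e^{O(\sqrt n)}$, or equivalently that
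\begin{align}\label{Kravitz bound}
\pi_S(x)\gg(\log x)^2
\end{align}
for $S=\{1,2\}$. His proof applies to every $S$ once the finitely many terms below $\max S$ are left out of its averaging step. It uses only that consecutive terms have ratio at most $2$ and that integers with one representation are admitted. Kravitz points out that the integers with at most two ones in binary have both properties, so that a better bound would have to use the other half of the rule, which rejects integers with several representations. We show that the other half does not help.

\subsection{Summary of Main Results:}
Throughout, $N$ is a positive integer and $S_0$ is an arbitrary subset of $\{1,\ldots,N\}$. Asymptotic notation refers to large $x$, and implied constants may depend on the sequence.

\begin{theorem}\label{Sparse Theorem}
There is a finite set $S$ such that $U(S)\cap[1,N]=S_0$ and
\begin{align*}
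\pi_S(x)\asymp(\log x)^2.
\end{align*}
Equivalently, the $n$-th term of $U(S)$ is $e^{\Theta(\sqrt n)}$.
\end{theorem}

We may take $S_0$ to consist of the Ulam numbers up to $N$. Thus no argument that uses only finitely many Ulam numbers, together with the validity of the rule for all large integers, can improve the order of \eqref{Kravitz bound}.

Our second theorem fills in the range between $(\log x)^2$ and $x$.

\begin{definition}
A nondecreasing function $g:[1,\infty)\to[1,\infty)$ is \emph{admissible} if $g(x)\le x$, $g(2x)\ll g(x)$, and an integer within bounded distance of $\log_2 g(2^n)$ can be computed from $n$ in time polynomial in $\log n$.
\end{definition}

\begin{theorem}\label{Growth Theorem}
For every admissible $g$ there is a finite set $S$ such that $U(S)\cap[1,N]=S_0$ and
\begin{align*}
\pi_S(x)\asymp(\log x)^2+g(x)\log\frac{2x}{g(x)}.
\end{align*}
\end{theorem}

We draw three consequences. In each of them $U(S)\cap[1,N]$ can again be prescribed.

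\begin{theorem}\label{Exponent Theorem}\
\begin{enumerate}
\item If $\alpha,\beta$ are rational and $(\log x)^2\ll x^\alpha(\log x)^\beta\ll x$, then $\pi_S(x)\asymp x^\alpha(\log x)^\beta$ for some $S$.
\item A real number $\alpha$ satisfies $\pi_S(x)=x^{\alpha+o(1)}$ for some $S$ if and only if $\alpha\in[0,1]$ and $\alpha$ is the limit of a computable sequence of rationals.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Oscillation Theorem}
There is an Ulam sequence of positive upper density that satisfies $\pi_S(x)\ll(\log x)^2$ on an unbounded set of $x$. In particular, it has no natural density.
\end{theorem}

\begin{theorem}\label{Undecidability Theorem}
From a Turing machine one can compute a finite set $S$ such that $\pi_S(x)\asymp(\log x)^2$ if the machine halts, and $\pi_S(x)\asymp x$ if it does not. Hence no algorithm decides whether $U(S)$ has density zero, or whether its terms grow polynomially.
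\end{theorem}

Our initial sets are very large, and the growth of $U(\{1,2\})$ itself remains open. We also rely on the convention that new terms exceed $\max S$, which is not imposed on the Ulam sets of \cite{KS,HKSS}. None of our proofs uses \eqref{Kravitz bound}.

Section \ref{Embedding Section} shows how to make an Ulam sequence solve a system of equations between sets. We deduce Theorem \ref{Sparse Theorem} in Section \ref{Sparse Section}, Theorem \ref{Growth Theorem} in Section \ref{Growth Section}, and the remaining results in Section \ref{Applications}.

\section{Embedding Circuits in Ulam Sequences:}\label{Embedding Section}
We want to store several interacting sets in different residue classes of one Ulam sequence. Je\.z and Okhotin \cite{JO2} used such an encoding for equations built from unions, intersections and sums. Ulam's rule, however, does not let us choose which sums to form. Every two terms are added, and each unwanted sum has to be given a second representation, by terms that are themselves uniquely represented and create further unwanted sums.

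For sets $X,Y$ of nonnegative integers, let $1_X$ be the indicator function of $X$, and put
\begin{align*}
(X*Y)(n)&=|\{(x,y)\in X\times Y: x+y=n\}|,\\
r_X(n)&=|\{(x,y)\in X\times X: x<y,\ x+y=n\}|.
\end{align*}
We write $c\cdot X=\{cx:x\in X\}$ and $\langle\phi\rangle=\{n:\phi(n)=1\}$. The notation $X\doteq Y$ means that $X$ and $Y$ differ in finitely many elements.

\begin{definition}
A \emph{circuit} is a finite list $X_0,X_1,\ldots$ of sets of positive integers satisfying equations $X_i\doteq\langle\phi_i\rangle$. Each $\phi_i$ is a finite sum, possibly empty and with repetitions allowed, of
\begin{enumerate}
\item terms $X_j*X_k$, with $j,k$ arbitrary,
\item at most one term $r_{X_j}$, with $j$ arbitrary, and
\item terms $1_{X_j}$, with $j<i$.
\end{enumerate}
An infinite set $Z$ is a \emph{shield} if $r_Z(n)\ge2$ for all large $n\in Z\cup(Z+Z)$. A circuit is \emph{shielded} if $X_0$ is a shield that contains every $X_i$.
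\end{definition}

\begin{theorem}\label{Embedding Theorem}
For every shielded circuit there are finite sets $S$ and $E$, nonempty finite sets $\Gamma_i\subset\ZZ$, and a positive integer $Q$ such that $U(S)\cap[1,N]=S_0$ and
\begin{align*}
U(S)=E\cup\bigcup_i\,(Q\cdot X_i+\Gamma_i).
\end{align*}
\end{theorem}

The proof rests on two lemmas about finite sets. The first gives a sum-free set $K$ whose sumset covers all unwanted sums, including those involving $K$, and misses a prescribed set $G$.

\begin{lemma}\label{Cyclic Lemma}
Let $G\subset\Omega$ be finite sets of nonzero integers, and let $\Omega_0=\Omega\cup\{0\}$. There are arbitrarily large odd $m$ for which some $K=K_0\sqcup K_1\subset\ZZ/m\ZZ$ has the following properties modulo $m$.
\begin{enumerate}
\item $K$ is disjoint from $\Omega_0+\Omega_0$.
\item $K+(K\cup\Omega)$ is disjoint from $K\cup G\cup\{0\}$.
\item Every element of $(K\cup\Omega_0)+(K\cup\Omega_0)$ outside $K\cup G\cup\{0\}$ lies in both $K_0+K_0$ and $K_0+K_1$.
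\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega\subset[-H,H]$. Call a list of residues $b_i$ modulo a large prime \emph{generic} if no integer combination $\sum c_ib_i$ with $0<\sum|c_i|\le6$ is congruent to an integer in $[-4H,4H]$. A generic list can be extended by any residue, with a number of exceptions bounded in terms of $H$ and the length of the list.

We first find, for every large prime $q$, sets $B,W\subset\ZZ/q\ZZ$ with $\Omega\subset W$ such that, writing $W_0=W\cup\{0\}$,
\begin{equation}\label{classes}
\begin{gathered}
B+W=(\ZZ/q\ZZ)\setminus B,\\
B\cap(W_0+W_0)=\emptyset,\qquad (B+B)\cap(B\cup W_0)=\emptyset.
\end{gathered}
\end{equation}
Embed $\ZZ/q\ZZ$ in the circle $\RR/40\ZZ$ by $z\mapsto40z/q$. On this circle let
\begin{align*}
V=\{0,1,4,13\},\qquad\text{so that}\qquad V+V=\{0,1,2,4,5,8,13,14,17,26\}.
\end{align*}
No integer $y$ has $y-V\subset V+V$ modulo $40$: the conditions on $y,y-1,y-4$ force $y=5$, and $5-13\notin V+V$. By rounding, for every point $z$ of the circle there is a $v\in V$ with $z-v$ at distance at least $1/2$ from $V+V$.

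Let $\widetilde W$ consist of the residues at distance less than $1/8$ from $V$. Cut the circle into half-open arcs of length $1/8$. From each arc at distance at least $1/4$ from $V+V$ choose four residues, in such a way that the set $B$ of all chosen residues is generic. Put
\begin{align*}
W=\widetilde W\setminus\big((B+B)\cup(B-B)\big).
\end{align*}
For large $q$ we have $\Omega_0\subset\widetilde W$, and $\Omega\subset W$ by genericity. The second line of \eqref{classes} follows from the choice of arcs and genericity, and $B+W$ misses $B$ by the definition of $W$.

Now let $z\notin B$, and take $v$ as above. The arc containing $z-v$ supplies $b_1,\ldots,b_4\in B$ with $z-b_i\in\widetilde W$. If no $z-b_i$ is in $W$, we have four expressions $z=b_i+b_i'\pm b_i''$ with $b_i',b_i''\in B$. Since $z\notin B$, the net coefficient of $b_i$ in the $i$-th expression is positive. By genericity the four expressions have the same net coefficients, of which at most three can be positive. This contradiction proves \eqref{classes}.

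Next take a much larger prime $p$, let $m=qp$, and identify $\ZZ/m\ZZ$ with $\ZZ/q\ZZ\times\ZZ/p\ZZ$. Choose $J=J_0\sqcup J_1\subset W\times\ZZ/p\ZZ$ so that each $w\in W$ is the first coordinate of three elements of $J_0$ and three of $J_1$, and so that the list of all second coordinates is generic. Define
\begin{align*}
\Pi&=J\cup G\cup\{0\}, & C&=(B\times\ZZ/p\ZZ)\setminus\big(\Pi-(J\cup\Omega)\big),\\
K_0&=C\cup J_0, & K_1&=J_1.
\end{align*}
Property (1) holds for $C$ by \eqref{classes} and for $J$ by genericity. For (2), the set to be avoided is $C\cup\Pi$. By \eqref{classes}, none of $C+C$, $C+(J\cup\Omega)$ and $J+(J\cup\Omega)$ has an element with first coordinate in $B$. These three sets miss $\Pi$ by \eqref{classes}, by the definition of $C$, and by genericity, respectively.

Finally, let $z$ be as in (3). By \eqref{classes} its first coordinate is not in $B$, so it equals $b+w$ with $b\in B$, $w\in W$. Fix $\epsilon\in\{0,1\}$, and let $j_1,j_2,j_3$ be the elements of $J_\epsilon$ with first coordinate $w$. If no $z-j_i$ is in $C$, then $z=j_i+\pi_i-\omega_i$ with $\pi_i\in\Pi$ and $\omega_i\in J\cup\Omega$. Here $\omega_i\ne j_i$, because $z\notin\Pi$. By genericity the three expressions have the same net coefficients on $J$. So $j_1,j_2,j_3$ all have positive coefficients in $j_1+\pi_1-\omega_1$, which is impossible. Hence $z\in C+J_\epsilon$.
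\end{proof}

The second lemma chooses where the sets are stored. Suppose that $\Gamma\subset\ZZ$ and $E\subset\ZZ_{>0}$ are finite, and that each $\gamma\in\Gamma$ is labelled by a member $X(\gamma)$ of a circuit. For $z\in\ZZ$ put
\begin{align*}
\rho_z=\sum_{\substack{\gamma+\gamma'=z\\ \gamma<\gamma'}}X(\gamma)*X(\gamma')+\sum_{2\gamma=z}r_{X(\gamma)}+\sum_{\gamma+e=z}1_{X(\gamma)},
\end{align*}
where $\gamma,\gamma'$ range over $\Gamma$ and $e$ over $E$.

\begin{lemma}\label{Wiring Lemma}
For any circuit we can choose $\Gamma$, its labels, and $E$ so that every $X_i$ is a label, $E\cap[1,N]=S_0$, and the following hold.
\begin{enumerate}
\item If $z\in\Gamma$ is labelled $X_i$, then $\rho_z=\phi_i$ or $\rho_z=1_{X_i}$.
\item Every element of $\Gamma+(\Gamma\cup E)$ outside $\Gamma$ is a sum of two, possibly equal, elements labelled $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a diagram.} We describe labelled \emph{nodes}, which will give $\Gamma$, and \emph{shifts}, which will give $E$. Each $X_i$ labels a node $h_i$, its \emph{home}. Each term $X_j*X_k$ of $\phi_i$ has two nodes $u,u'$, its \emph{ports}, labelled $X_j$ and $X_k$. A term $r_{X_j}$ has one port $u$, labelled $X_j$. We run a \emph{wire} from $h_j$ to each port labelled $X_j$, and from $h_j$ to $h_i$ for each term $1_{X_j}$ of $\phi_i$. A wire from $a$ to $b$ consists of a new node $y$, its \emph{relay}, with the label of $a$, and of two shifts $y-a$ and $b-y$. The nodes so far, except $h_0$, are \emph{working nodes}.

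Add a node $s$, and two nodes $v_\gamma,v_\gamma'$ for each working node $\gamma$. Label them $X_0$ and run a wire from $h_0$ to each. These nodes, their relays, and $h_0$ are \emph{guards}. The elements of $S_0$ also count as shifts. The \emph{intended relations} are
\begin{align*}
u+u'=h_i,\qquad u+u=h_i,\qquad a+(y-a)=y,\qquad y+(b-y)=b,
\end{align*}
the first two for the two kinds of term with ports, and the last two for each wire.

\emph{Step 2: provisional values.} Assign distinct parameters from the list $100N$, $100^2N,\ldots$ to each $h_i/2$, to the port $u$ of each pair $u,u'$, to each relay, and to each $v_\gamma$. Determine the other ports and the shifts by the intended relations, and put $s=0$ and $v_\gamma'=\gamma-v_\gamma$. The nodes are distinct and the shifts are nonzero. We claim that the only ways to write a node as a node plus a node or shift are the intended relations and the relations
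\begin{align}\label{extra}
s+\gamma=\gamma\quad(\gamma\text{ any node}),\qquad v_\gamma+v_\gamma'=\gamma\quad(\gamma\text{ a working node}).
\end{align}

Any such relation holds identically in the parameters. The parameter $v_\gamma$ occurs only in the nodes $v_\gamma,v_\gamma'$, with opposite signs. Among the other nodes, the parameter of a relay occurs only in that relay, and the parameter of a pair $u,u'$ only in $u,u'$, with opposite signs.

Suppose that a node is the sum of two nodes other than $s$. It then differs from both summands. Comparing the three kinds of parameter in turn shows that the summands are a pair $v_\gamma,v_\gamma'$, or a pair $u,u'$, or that all three nodes are among $s$, the $h_i$ and the $h_i/2$. In the last case the relation is $h_i/2+h_i/2=h_i$.

Suppose instead that a shift is the difference of two nodes. It is not in $S_0$, so it belongs to a wire, with relay $y$. If $y$ is a guard, no other node contains its parameter. If $y$ is a working node, the shift contains no parameter $v_\gamma$, so neither of the two nodes is a $v_\gamma$ or a $v_\gamma'$. In both cases one of the two nodes is $y$, and the relation is the intended one. This proves the claim.

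\emph{Step 3: residues.} Apply Lemma \ref{Cyclic Lemma} with $G$ the set of nonzero nodes, $\Omega$ the union of $G$ and the shifts, and $m>4\max_{\omega\in\Omega}|\omega|$. Put $M=2m$. Reduce the nodes modulo $M$, add $m$ to $s$ and to each $v_\gamma'$, and recompute the shifts of the wires. The intended relations hold modulo $M$, while those in \eqref{extra} are now off by $m$.

Lift the elements of $K_0$ to even residues modulo $M$, and those of $K_1$ to odd residues. Make each lift $k$ a \emph{new guard} labelled $X_0$, with a shift $k-s$ and an intended relation $s+(k-s)=k$. Modulo $m$ the nodes are distinct and form the set $K\cup G\cup\{0\}$.

Let $z$ be the sum of a node and a node or shift, and suppose that this sum is not an intended relation. We claim that, modulo $M$, the sum $z$ is not a node and one of the following holds.
\begin{enumerate}
\item[(a)] Both summands are guards.
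\item[(b)] The summands are $s$ and a working node $\gamma$, so that $z\equiv v_\gamma+v_\gamma'$.
\item[(c)] $z\equiv k+k'$ for two new guards $k,k'$.
\end{enumerate}
If $z$ is not a node modulo $m$, then part (3) of Lemma \ref{Cyclic Lemma} gives (c), whatever the parity of $z$. Otherwise parts (1) and (2), with Step 2, show that the sum is $s+k$ for a new guard $k$, or is one of the sums in \eqref{extra}. Then $z$ differs from a node by $m$, so it is not a node, and (a) or (b) holds.

\emph{Step 4: integers.} We now choose representatives of these residues. Choose the $h_i/2$ so that $20M\le h_{i+1}-h_i\le22M$. Put the ports of $\phi_i$ within $M$ of $h_i/2$, so that their intended relations hold exactly. Take $h_0<-12M$ so negative that every port exceeds every home by at least $20M$. Put a working relay whose wire starts at $a$ in $(a+12M,a+13M]$. Put the guard relays in $(h_0+M,h_0+2M]$, the nodes $s,v_\gamma,v_\gamma'$ in $(h_0+3M,h_0+4M]$, and the new guards in $(h_0+5M,h_0+6M]$. The shifts outside $S_0$ are the corresponding differences, and they exceed $M>N$. Every working node exceeds $h_0+12M$.

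Let $\tau$ be a large integer. Replace each of $s,v_\gamma,v_\gamma'$, and the shift leading to it, by its translates by $0,M,\ldots,(\tau-1)M$. Replace each new guard $k$ by its translates by $0,M,\ldots,(2\tau-1)M$, and the shift $k-s$ by its translates by $0$ and $\tau M$. Translates keep their labels. Let $\Gamma$ and $E$ be the resulting sets of nodes and shifts.

The sums arising from intended relations all lie in $\Gamma$. They give $\rho_{h_i}=\phi_i$, and they produce every other element of $\Gamma$ exactly once, as a shift of an element with the same label. By Step 3 no other sum lies in $\Gamma$. This proves (1).

For (2), let $z$ be one of the other sums. We may assume that its summands are not both guards. Then one is a working node or a shift, so $z\ge2h_0+12M$. In what follows, $O(1)$ is independent of $\tau$. In case (b) we have $z\le\tau M+O(1)$, while the sums of translates of $v_\gamma$ and $v_\gamma'$ fill the class of $z$ modulo $M$ from $2h_0+12M$ to $2\tau M-O(1)$. In case (c) we have $z\le3\tau M+O(1)$, while the sums of translates of $k$ and $k'$ fill that class from $2h_0+12M$ to $4\tau M-O(1)$. So (2) holds for large $\tau$.
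\end{proof}

\begin{proof}[Proof of Theorem \ref{Embedding Theorem}]
Take $\Gamma$ and $E$ from Lemma \ref{Wiring Lemma}, and choose $Q>4N$ with $\Gamma\cup E\subset(-Q/4,Q/4)$. Let
\begin{align*}
A=E\cup\bigcup_{\gamma\in\Gamma}\big(Q\cdot X(\gamma)+\gamma\big).
\end{align*}
This is an infinite set of positive integers with $A\cap[1,N]=S_0$. Write a large integer as $n=Qx+z$ with $-Q/2\le z<Q/2$. Then $r_A(n)=\rho_z(x)$.

If $z\in\Gamma$, part (1) of the lemma shows that $r_A(n)=1$ if and only if $x\in X(z)$, that is, if and only if $n\in A$. If $z\notin\Gamma$, then $n\notin A$. Suppose in this case that $r_A(n)>0$. Then $x\in X_0\cup(X_0+X_0)$, because $X_0$ contains all the labels. Part (2) of the lemma gives $r_A(n)\ge r_{X_0}(x)\ge2$.

Thus for all large $n$ we have $n\in A$ if and only if $r_A(n)=1$. Take a large $n_0\in A$ and put $S=A\cap[1,n_0]$. By induction, $U(S)=A$.
\end{proof}

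\section{The Sparsest Ulam Sequences:}\label{Sparse Section}
Let $D$ be the set of positive integers with at most two ones in binary, the set considered by Kravitz \cite{Kravitz}. It does not obey Ulam's rule, since its own elements have several representations. We show that it is nevertheless the first member of a shielded circuit. The first lemma is essentially Kravitz's observation.

\begin{lemma}\label{D Shield}
We have $r_D(n)\ge2$ for every $n\ge8$ in $D\cup(D+D)$.
\end{lemma}

\begin{proof}
Such an $n$ has at most four ones. If it has three or four, dividing them between two summands gives three representations. If $n=2^a+2^b$ with $a\ge b+2$, a second representation is $2^{a-1}+(2^{a-1}+2^b)$. The remaining cases are dilates of $6=2+4=1+5$ and $8=2+6=3+5$.
\end{proof}

Let $P=\{1,2,4,\ldots\}$. With indices read modulo $2$, define the following subsets of $D$:
\begin{align*}
P_i=\{2^a: a\equiv i \bmod 2\},\qquad T_i=3\cdot P_i,\qquad D_i=\{x+y: x,y\in P_i,\ x\ne y\}.
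\end{align*}

\begin{lemma}\label{D Circuit}
The list $D,P_0,P_1,T_0,T_1,D_0,D_1,P$ is a circuit.
\end{lemma}

\begin{proof}
In $P_i*P_i$, a sum of two different powers is counted twice and a doubled power once. This gives the first two of the equations
\begin{align*}
P_{i+1}\doteq\langle P_i*P_i\rangle,\quad T_{i+1}\doteq\langle T_i*T_i\rangle,\quad D_i=\langle r_{P_i}\rangle,\quad P=\langle1_{P_0}+1_{P_1}\rangle,
\end{align*}
and the other two are immediate. We claim that $D\doteq\langle\phi\rangle$, where
\begin{align}\label{D equation}
\phi=r_P+\sum_{i=0}^1\big(T_i*P_i+2\,(D_i*P_{i+1})\big).
\end{align}
The term $r_P$ counts each integer with exactly two ones once. The terms $T_i*P_i$ count the sums $3\cdot2^a+2^b$ with $a\equiv b\equiv i \bmod 2$. Those with $a=b$ give each power $2^{a+2}$ once. Those with $a\ne b$ lie in $D_i+P_{i+1}$. All elements of $D_i+P_{i+1}$ have exactly three ones, and $\phi\ge2$ on them. Hence $\langle\phi\rangle=D\setminus\{1,2\}$.
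\end{proof}

\begin{proof}[Proof of Theorem \ref{Sparse Theorem}]
The circuit of Lemma \ref{D Circuit} is shielded by Lemma \ref{D Shield}, and $|D\cap[1,x]|\asymp(\log x)^2$. Apply Theorem \ref{Embedding Theorem}.
\end{proof}

\section{Prescribing the Growth Rate:}\label{Growth Section}
To obtain faster growth we attach intervals to some of the powers of two. Their lengths will be computed by a cellular automaton whose history is stored inside $D$.

Fix an admissible $g$. For $t\ge0$ let $\tilde w(t)\in[0,t]$ be an integer within bounded distance of $\log_4g(4^t)$, computable in time polynomial in $\log t$. Put
\begin{align*}
w(t)=\max_{t'\le t}\tilde w(t'),\qquad d(0)=0,\qquad d(t)=w(t)-w(t-1)\quad(t\ge1).
\end{align*}
Then $w(t)\le t$ and $4^{w(t)}\asymp g(4^t)$. Both $d$ and $w-\tilde w$ are bounded, as are the increments of $\tilde w$. Let $\ell_t=2\cdot4^{t+2}$, and define
\begin{align*}
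L=\{\ell_t: d(t)>0\},\qquad R=\{\ell_t+4^{w(t)}: d(t)>0\}.
\end{align*}
These will be the left and right ends of the intervals.

By an \emph{automaton} we mean an array of states $a(t,j)$, for $t\ge0$ and $j\in\ZZ$, taken from a finite set, in which $a(t+1,j)$ is a fixed function of $a(t,j-1),a(t,j),a(t,j+1)$. One state is blank, and three blanks produce a blank. We require that only cell $0$ is nonblank at time $0$, that negative cells stay blank, and that the states taken by cell $0$ occur nowhere else. In particular, nonblank cells satisfy $0\le j\le t$. The next lemma uses standard signal constructions, in the manner of Fischer \cite{Fischer}.

\begin{lemma}\label{Automaton Lemma}
There is an automaton in which $a(t,0)$ determines $d(t)$.
\end{lemma}

\begin{proof}
It suffices to deliver $\delta(t)=\tilde w(t)-\tilde w(t-1)$ to cell $0$ at each time $t\ge1$, since that cell can keep track of the bounded quantity $w-\tilde w$. We use three tracks.

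The first track cuts the half-line into blocks of lengths $k_0,k_0+1,\ldots$, where $k_0$ is a large constant. When the marker ending a block of length $k$ is placed, it emits two signals. One travels left at speed $1$ and is reflected by the previous marker, and the other travels right at speed $1/3$. After $3k$ steps they meet $k$ cells to the right, and the next marker is placed one cell further on. So the block of length $k$ is marked out by time $O(k^2)$.

On the second track, each completed block runs a one-tape Turing machine. It measures the length $k$ of the block, computes the position $k_0+\cdots+(k-1)$ of its first cell, and writes $\delta(n)$ into each of its cells $n\ge1$. One value needs time and space $(\log k)^{O(1)}$, which fits in the block, and $O(k)$ steps of travel. The total time is $O(k^2)$, which is $O(n)$ for each such $n$. So for some integer $c$, every cell $n\ge1$ holds $\delta(n)$ by time $cn$.

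On the third track, a signal leaves cell $0$ at speed $1/c$. On reaching cell $n$ it sends $\delta(n)$ to the left at speed $1$, to arrive at time $(c+1)n$. Finally, merge each $c+1$ consecutive cells into one cell, and each $c+1$ steps into one step.
\end{proof}

Je\.z and Okhotin \cite{JO1} simulated cellular automata by set equations acting on strings of digits. To remain inside $D$, we record time and space in the positions of just two ones.

We shall use Boolean operations. If $X,X'$ come earlier in a circuit than the set being defined, and $Y,Y'$ occur anywhere in it, then
\begin{gather*}
X\setminus X'=\langle1_X+2\cdot1_{X'}\rangle,\qquad X\cup X'=\langle1_X+1_{X'\setminus X}\rangle,\\
X\setminus(Y+Y')=\langle1_X+2\,(Y*Y')\rangle.
\end{gather*}
Subtracting twice gives $X\cap X'$ and $X\cap(Y+Y')$. We use these operations freely, inserting the intermediate sets into the circuit.

\begin{lemma}\label{Simulation Lemma}
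The circuit of Lemma \ref{D Circuit} can be extended, by subsets of $D$, to a circuit containing $L$ and $R$.
\end{lemma}

\begin{proof}
Write $[t;m]=2\cdot4^t+4^m$ for $t,m\ge0$. These integers form the set $\G=D\cap(P_0+P_1)$. If all elements $[t;m]$ of a set $X\subset\G$ have $m<t$, then
\begin{align*}
X^{\uparrow}&:=\G\cap(X+T_1)=\{[t+1;m]:[t;m]\in X\},\\
X^{\rightarrow}&:=\G\cap(X+T_0)=\{[t;m+1]:[t;m]\in X\}.
\end{align*}
Indeed, the two ones of $[t;m]$ are at least three places apart, and we add ones in places $b$ and $b+1$. If place $b$ is occupied, that one moves up two places. If place $b+1$ is occupied, the sum has three ones. Otherwise it has four. Since $X$ enters only through a sumset, $X^\uparrow$ and $X^\rightarrow$ may be listed before $X$.

Take the automaton of Lemma \ref{Automaton Lemma}, and for each nonblank state $\sigma$ let
\begin{align*}
C_\sigma=\{[t+1;t-j]: a(t,j)=\sigma\}.
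\end{align*}
Cell $j$ at time $t+1$ has code $[t+2;t+1-j]$. This code belongs to $C_\sigma^{\uparrow}$, $C_\sigma^{\uparrow\rightarrow}$ or $C_\sigma^{\uparrow\rightarrow\rightarrow}$ exactly when $\sigma$ is the state at time $t$ of cell $j-1$, $j$ or $j+1$, respectively. So the transition rule expresses each $C_\sigma$, apart from the code at time $0$, as a Boolean combination of these subsets of $\G$. We may therefore append all of them.

For each value $e$ of $d$, the set $\{[t+1;t]:d(t)=e\}$ is a union of sets $C_\sigma$. Applying $\rightarrow$ turns its elements into $3\cdot4^{t+1}$. Adding $P_0$ and intersecting with $P_0$ turns these into $4^{t+2}$. Adding $P_0$ again and intersecting with $P_1$ gives
\begin{align*}
L_e=\{\ell_t:d(t)=e\}.
\end{align*}

Now let $R_e=\{[t+2;w(t)]:d(t)=e\}$, and let $R_*$ be the union of all the $R_e$. Then
\begin{align*}
R_*^\uparrow\cap(L_e+P_0)=\{[t+2;w(t-1)]: t\ge1,\ d(t)=e\}.
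\end{align*}
Applying $\rightarrow$ to this set $e$ times, which is legitimate since $w(t)\le t$, gives $R_e$ apart from the element with $t=0$. So we may append $R_*^\uparrow$, the $R_e$, and $R_*$, in that order. Finally, $L$ and $R$ are the unions of the $L_e$ and of the $R_e$ over $e>0$.
\end{proof}

We now build the shield. With intervals understood as sets of integers, let
\begin{gather*}
I=\bigcup_{d(t)>0}[\ell_t,\ell_t+4^{w(t)}),\qquad B=\{0\}\sqcup P\sqcup(I+1),\qquad F=B+B,\\
Z=3\cdot D\ \cup\ (3\cdot F+\{1,2\}).
\end{gather*}
Note that $I\subset B$ and
\begin{align}\label{F structure}
F=\{0\}\cup D\cup(I+B+1).
\end{align}
The factor $3$ keeps the intervals away from the integers rejected by \eqref{D equation}. The next proof adapts an observation of Bedert \cite{Bedert}: if every element of a set is the midpoint of two others, then its sumset has no unique sums.

\begin{lemma}\label{Z Shield}
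The set $Z$ is a shield.
\end{lemma}

\begin{proof}
For each nonzero $b\in B$, the number $2b$ is a sum of two distinct elements of $B$. For $b\in P$ use $0+2b$, for $b\in R$ use $2\ell_t+2\cdot4^{w(t)}$, and otherwise use $(b-1)+(b+1)$.

We first show that $r_F(y)\ge2$ for all $y\ge3$ in $F+F$. Write $y=b_1+b_2+b_3+b_4$ with $b_1\ge\cdots\ge b_4$ in $B$ and $\sum b_i^2$ maximal. By the previous paragraph, the nonzero $b_i$ are distinct. If $b_2>0$, then
\begin{align*}
y=(b_1+b_2)+(b_3+b_4)=(b_1+b_3)+(b_2+b_4)
\end{align*}
are two different representations with distinct summands. If $b_2=0$, then $y\in B$. Besides $0+y$, we have $y/4+3y/4$ if $y\in P$, and $1+(y-1)$ otherwise.

It follows that $r_Z(n)\ge2$ for large $n=3y+i+j$ with $y\in F+F$ and $i,j\in\{1,2\}$. By Lemma \ref{D Shield}, the same is true for large $n=3y+j$ with $y\in D\cup(D+D)$ and $j\in\{0,1,2\}$. Every other element of $Z\cup(Z+Z)$ has the form $n=3(x+f)+j$ with $x\in D\cup\{0\}$, $f\in F\setminus(D\cup\{0\})$ and $j\in\{1,2\}$. By \eqref{F structure}, $f-1\in F$. So $n$ is $3(x+f)+1+1$ or $3(x+f-1)+2+2$, and has already been treated.
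\end{proof}

\begin{lemma}\label{Z Circuit}
There is a shielded circuit with $X_0=Z$.
\end{lemma}

\begin{proof}
After $Z$, list the dilates by $3$ of the sets in Lemma \ref{Simulation Lemma}. They satisfy the same equations as the original sets. Let $\phi'$ be the function \eqref{D equation} formed from the dilated sets. Next list $\{1\},\{2\},\{3\}$, with empty equations, and then
\begin{gather*}
I'=3\cdot I+1,\qquad B'=3\cdot B+1,\qquad F'=3\cdot F+1,\\
Y=Z\cap(I'+B')=3\cdot(I+B)+2,\qquad Y'=(3\cdot D)\setminus(Y+\{1\}).
\end{gather*}
All these sets lie in $Z$, and $Y,Y'$ are given by Boolean operations. We have $I=(L\sqcup(I+1))\setminus R$, and \eqref{F structure} gives $F'=\{1\}\sqcup(Y+2)\sqcup(Y'+1)$. Therefore
\begin{align*}
I'&\doteq\big\langle(3\cdot L)*\{1\}+I'*\{3\}+2\,((3\cdot R)*\{1\})\big\rangle,\\
B'&\doteq\big\langle(3\cdot P)*\{1\}+I'*\{3\}\big\rangle,\\
F'&\doteq\big\langle Y*\{2\}+Y'*\{1\}\big\rangle,\\
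Z&\doteq\big\langle\phi'+(Y*\{2\}+Y'*\{1\})+F'*\{1\}\big\rangle.
\end{align*}
In the last equation, the three parts are supported on the classes $0,1,2$ modulo $3$, and there are no indicator terms. So we have a circuit, and it is shielded by Lemma \ref{Z Shield}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Growth Theorem}]
Let $\psi(n)=n^2+4^{w(n)}(n-w(n)+1)$. Since $d$ is bounded, $\psi(n+1)\asymp\psi(n)$. For $4^n\le x<4^{n+1}$, the function in the theorem has order $\psi(n)$. By Lemma \ref{Z Circuit} and Theorem \ref{Embedding Theorem}, it is therefore enough to show that $|F\cap[0,4^n]|\asymp\psi(n)$.

The set $D\cup\{0\}$ contributes $\asymp n^2$ elements. Every other element of $F\cap[0,4^n]$ lies in
\begin{align*}
\ell_t+p+[0,2\cdot4^{w(t)}]
\end{align*}
for some $t\le n$ with $d(t)>0$ and some $p\in P\cup\{0\}$ with $p\le4^n$. For fixed $t$, the intervals with $p\le4^{w(t)}$ together contain $O(4^{w(t)})$ integers, and there are $2(n-w(t))$ other values of $p$. The values $w(t)$ with $d(t)>0$ are distinct. So the number of these elements is
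\begin{align*}
\ll\sum_{j\le w(n)}4^j(n-j+1)\ll4^{w(n)}(n-w(n)+1).
\end{align*}

For the lower bound we may assume that $w(n)>0$. Take the last $t\le n$ with $d(t)>0$, so that $w(t)=w(n)$. The intervals $\ell_t+4^j+[0,4^{w(n)})$, for $w(n)\le j\le n$, are disjoint subsets of $F\cap[0,4^{n+3}]$. Since $\psi(n+3)\asymp\psi(n)$, this completes the estimate.
\end{proof}

\section{Applications to Growth and Density:}\label{Applications}
The remaining theorems come from suitable choices of $g$.

\subsection{Growth Exponents}

\begin{proof}[Proof of Theorem \ref{Exponent Theorem}]
For (1), apply Theorem \ref{Growth Theorem} to an admissible function given for large $x$ by
\begin{align*}
g(x)=\begin{cases}x^\alpha(\log x)^{\beta-1}&\text{if }\alpha<1,\\ x(\log x)^\beta/\log\log x&\text{if }\alpha=1,\ \beta<0,\\ x&\text{if }\alpha=1,\ \beta=0.\end{cases}
\end{align*}

In (2) the conditions are necessary, because $\log\pi_S(n)/\log n$ eventually lies in $[0,1]$ and can be computed to any precision. Conversely, take a program that prints rationals in $[0,1]$ tending to $\alpha$. Let $\alpha_k$ be the last one printed within $k$ steps, or $0$ if there is none. Define
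\begin{align*}
\log_2g(x)=\sum_{i=1}^n\alpha_{\lfloor\log_2i\rfloor}\qquad(2^n\le x<2^{n+1}).
\end{align*}
The sum consists of $O(\log n)$ runs of equal terms, so it can be computed in time polynomial in $\log n$. Hence $g$ is admissible. As $g(x)=x^{\alpha+o(1)}$, Theorem \ref{Growth Theorem} gives the result.
\end{proof}

\subsection{Density}

\begin{proof}[Proof of Theorem \ref{Oscillation Theorem}]
Let $n_0=0$ and $n_{k+1}=2^{n_k+1}$. For $2^n\le x<2^{n+1}$ with $n_k\le n<n_{k+1}$, put
\begin{align*}
\log_2g(x)=\max(n_k,\,2n-n_{k+1}).
\end{align*}
This function is admissible. At $x=2^{n_k}$ we have $g(x)=x$, so the sequence given by Theorem \ref{Growth Theorem} has $\pi_S(x)\gg x$. At $x=2^{n_{k+1}/2}$ we have $g(x)=2^{n_k}=\log_2x$, so $\pi_S(x)\ll(\log x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Undecidability Theorem}]
Let $H\le\infty$ be the halting time of the machine, and put
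\begin{align*}
g(x)=\min\big(x,4^{2^H}\big),\qquad w(t)=\tilde w(t)=\min(t,2^H).
\end{align*}
We can compute $w(t)$ by running the machine for $\lceil\log_2(t+1)\rceil$ steps, so $g$ is admissible. If the machine halts, $g$ is bounded, and otherwise $g(x)=x$. Theorem \ref{Growth Theorem} gives the two stated orders of growth.

It remains to see that $S$ can be computed without knowing $H$. The program for $w$ has an explicit time bound, and $d(t)\in\{0,1\}$. So we can write down the automaton of Lemma \ref{Automaton Lemma} and the equations of Lemma \ref{Z Circuit}, and decide membership in each set of the circuit. Those equations, and the inequality $r_Z(n)\ge2$ on $Z\cup(Z+Z)$, hold beyond an absolute constant. Lemmas \ref{Cyclic Lemma} and \ref{Wiring Lemma} are finite constructions that depend only on the form of the equations, $N$ and $S_0$. Hence we can compute $\Gamma$, $E$, $Q$, a valid $n_0$, and $S=A\cap[1,n_0]$ in the proof of Theorem \ref{Embedding Theorem}.
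\end{proof}

\end{document}
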